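\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\title[Detecting primitive profinite words]{Finite groups which detect primitive profinite words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification.} Primary 20E18; Secondary 20E05, 20D05, 20P05.}
\thanks{\textit{Key words and phrases.} Free profinite group, primitive element, word measure, finite simple group.}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\ev}{ev}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\bX}{\mathbf{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
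\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{abstract}
A word in a free group is primitive as soon as it induces the uniform distribution on all symmetric groups. We show that this fails in free profinite groups of large finite rank. More precisely, let $T$ be a non-abelian finite simple group other than the Tits group. The finite groups with no composition factor $T$ detect the primitive elements of these free profinite groups if and only if $T$ is of Lie type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
An element of a free group, or of a free profinite group, is \emph{primitive} if it belongs to a basis. Let $\widehat{F}_k$ be the free profinite group of finite rank $k$. Each $w\in \widehat{F}_k$ (a \emph{profinite word}) defines a map $G^k\to G$ for every finite group $G$. We say that $w$ is \emph{uniform on $G$} if every element of $G$ has exactly $|G|^{k-1}$ preimages. Primitive elements are uniform on all finite groups. The following is known about the converse.
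\begin{itemize}
\item An ordinary word which is uniform on all finite groups is primitive. This was proved by Puder \cite{Pu} in rank two and by Puder and Parzanchevski \cite{PP} in general. They need only the symmetric groups: a non-primitive word is not uniform on $\sym(n)$ for any large $n$.

\item A profinite word which is uniform on \emph{all} finite groups is primitive. This observation is due to Meiri (see \cite{PP}), and it is extended to arbitrary $\aut(\widehat{F}_k)$-orbits in \cite{HMP}.

\item Wilton \cite{Wi} and Garrido and Jaikin-Zapirain \cite{GJ} gave other proofs that an ordinary word which is primitive in $\widehat{F}_k$ is primitive. See \cite{JSZ} for recent work on the profinite detection of free factors.

\item In the other direction, Ab\'ert \cite{Ab}, Kassabov and Nikolov \cite{KN}, and Lubotzky \cite{Lu2} showed that word maps on \emph{one} non-abelian finite simple group can be prescribed with great freedom.
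\end{itemize}
The first two items lead to a question to which we know no earlier answer: do the symmetric groups detect primitivity of profinite words as well? Every finite group embeds in a symmetric group, so a profinite word is determined by the maps it defines on the groups $\sym(n)$. However, the argument of \cite{PP} applies only when $n$ is large compared with the length of the word, and it does not pass to the limit.

We show that the answer is negative. Let $T$ be a finite simple group. A finite group is \emph{$T$-free} if none of its composition factors is isomorphic to $T$. Such a group may well contain $T$ as a subgroup.

\begin{theorem}\label{main}
There is an absolute constant $k_0$ with the following property. Let $k\geqslant k_0$ and let $T$ be a non-abelian finite simple group other than the Tits group. Then $\widehat{F}_k$ contains a non-primitive element which is uniform on all $T$-free groups if and only if $T$ is not of Lie type. If $T$ is not of Lie type, this element can be chosen non-uniform on $T$. If $T$ is of Lie type, there is no such element in any finite rank.
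\end{theorem}

Taking $T$ sporadic, we answer the question above.

\begin{cor}\label{symcor}
For $k\geqslant k_0$, some non-primitive element of $\widehat{F}_k$ is uniform on all symmetric groups. It can be chosen to be uniform also on all finite soluble groups, on all groups $\gl_n(\Ff_q)$, and on all finite simple groups except one prescribed sporadic group.
\end{cor}

The proof uses the classification of finite simple groups. We do not compute $k_0$, and we do not decide what happens in small ranks or for the Tits group (see Section \ref{secopen}).

Throughout, $F=\widehat{F}_k$ has a fixed basis $x_1,\ldots,x_k$. All homomorphisms, modules and cocycles are continuous, and all modules are finite. We write $v_q$ for the $q$-adic valuation and $|H|_q$ for the $q$-part of $|H|$. We call a finite group \emph{monolithic} if it has a unique minimal normal subgroup (its socle) and this subgroup is non-abelian. A group with trivial centre is identified with its group of inner automorphisms.

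Let us describe the construction. The values of a word on inequivalent generating tuples of a monolithic group can be chosen independently. This principle goes back to P.~Hall \cite{HaP}, and it is the tool used in \cite{Ab,KN,Lu2}. It allows us to disturb the uniform distribution on $T$. The disturbance is then felt in every group which involves $T$, and we cancel it, group by group, using generating tuples. Two things have to be checked. First, there must be enough generating tuples, which we show by counting maximal subgroups as in \cite{Lu1}. Second, generating tuples come in free orbits of an automorphism group, so the cancellation is possible only if certain congruences hold. These congruences are what separates the groups of Lie type from the other simple groups.

Section \ref{secgen} contains general results about lifts of homomorphisms, and Section \ref{secsimple} contains three lemmas about finite simple groups. The non-existence part of Theorem \ref{main} is proved in Section \ref{secneg}, and the existence part in Section \ref{secpos}. In Section \ref{secmisc} we give applications to ordinary words and to subgroup growth.

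\section{General results about profinite words}\label{secgen}
In this section, we introduce a relative version of uniformity and describe how far a profinite word can be changed without changing its values on small groups.

\subsection{Uniformity on pairs}
We begin with the observation of Meiri mentioned above.

\begin{lemma}\label{meiri}
If $w\in F$ is uniform on all finite groups, then $w$ is primitive.
\end{lemma}
\begin{proof}
Let $G$ be finite and $g\in G$. By M\"obius inversion over the subgroups of $G$, there are as many epimorphisms $F\to G$ with $x_1\mapsto g$ as there are with $w\mapsto g$. Apply this to $G=F/L$ and $g=wL$, where $L$ is open and normal. We find $y_2,\ldots,y_k\in F$ such that $w,y_2,\ldots,y_k$ generate $F$ modulo $L$. By compactness, one tuple works for all $L$. Finitely generated profinite groups are Hopfian, so a generating $k$-tuple of $F$ is a basis.
\end{proof}

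A \emph{pair} $(G,N)$ consists of a finite group and a normal subgroup. Every homomorphism $\beta:F\to G/N$ has exactly $|N|^k$ lifts $\alpha:F\to G$. For $w\in F$ and $g$ in the coset $\beta(w)$, let $n_w(\beta,g)$ be the number of lifts with $\alpha(w)=g$.

\begin{definition}
The element $w$ is \emph{uniform on $(G,N)$} if $n_w(\beta,g)=|N|^{k-1}$ for all such $\beta$ and $g$.
\end{definition}

Thus $x_1$ is uniform on all pairs, and uniformity on $(G,G)$ is uniformity on $G$. The \emph{square} of $(G,N)$ is the group $\{(g,h)\in G^2 : gN=hN\}$.

\begin{lemma}\label{pairs}
Let $(G,N)$ be a pair and let $K\leqslant N$ be normal in $G$.
\begin{enumerate}
\item If $w$ is uniform on $(G,K)$ and on $(G/K,N/K)$, then it is uniform on $(G,N)$.
\item If $w$ is uniform on $(G,N)$, then it is uniform on $(G/K,N/K)$.
\item Let $(G',N')$ be a pair and let $\rho:G\to G'$ be a homomorphism mapping $N$ isomorphically onto $N'$. If $\beta':F\to G'/N'$ is induced by $\beta:F\to G/N$, then $n_w(\beta,g)=n_w(\beta',\rho(g))$.
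\item If $w$ is uniform on the square of $(G,N)$, then it is uniform on $(G,N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Items (1) and (2) follow by lifting in two steps. Item (3) holds because $\rho$ maps each coset of $N$ bijectively onto a coset of $N'$.

For Item (4), put $Q=G/N$ and fix $g\in G$. The groups $Q$ and $G$ are quotients of the square, so $w$ is uniform on all three. Summing over all $\beta$ with $\beta(w)=gN$, we get
$$\sum_\beta n_w(\beta,g)^j=|Q|^{k-1}|N|^{j(k-1)}\qquad (j=0,1,2).$$
Hence $\sum_\beta \left(n_w(\beta,g)-|N|^{k-1}\right)^2=0$.
\end{proof}

\subsection{Unimodular elements}
For an $F$-module $V$, evaluation on the basis identifies the group of cocycles $Z^1(F,V)$ with $V^k$. In particular, the functor $Z^1(F,-)$ is exact.

\begin{definition}
The element $w$ is \emph{unimodular at $V$} if the map
$$\ev_w:Z^1(F,V)\longrightarrow V,\qquad \delta\mapsto\delta(w)$$
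is onto. It is \emph{unimodular} if it is unimodular at every simple module.
\end{definition}

By exactness, unimodularity at $V$ passes to quotients and extensions. So a unimodular element is unimodular at all modules.

Suppose that $N$ is abelian and that $\alpha_0$ lifts $\beta:F\to G/N$. The lifts of $\beta$ are then the maps $x\mapsto\delta(x)\alpha_0(x)$, where $\delta\in Z^1(F,N)$ and $F$ acts through $\beta$. Thus all the numbers $n_w(\beta,g)$ equal $|N|^{k-1}$ if and only if $w$ is unimodular at $N$. Using the derived series and Lemma \ref{pairs}(1), we obtain the following.

\begin{lemma}\label{soluble}
A unimodular element is uniform on every pair $(G,N)$ with $N$ soluble.
\end{lemma}

\subsection{Changing a word}
We will twice use the following bound of Liebeck, Pyber and Shalev \cite{LPS} (see also \cite{Lu1}).

\begin{fact}\label{lps}
There is a constant $c_1$ such that, for every $n\geqslant 2$, each finite group has at most $n^{c_1}$ core-free maximal subgroups of index $n$.
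\end{fact}

Let $K_m$ be the intersection of the open normal subgroups of $F$ of index at most $m$. It is open, and $\bigcap_m K_m=1$. The \emph{level} of a simple $F$-module $V$ is $|V|\cdot[F:C_F(V)]$. The \emph{level} of a non-abelian chief factor $Y$ of $F$ is $[F:C_F(Y)]$.

Every chief factor of a quotient of $F$ of order at most $m$ has level at most $m$. The group $F/K_m$ is a subdirect product of such quotients. By the Jordan--H\"older theorem,
\begin{equation}\label{level}
\text{every chief factor of $F/K_m$ has level at most $m$.}
\end{equation}
Let $\mathcal{L}_m$ be the finite set of open normal subgroups $L$ of index exactly $m$ such that $F/L$ is monolithic. We write $N_L$ for the socle of $F/L$.

\begin{prop}\label{change}
Let $k\geqslant c_1+1$ and $m\geqslant 2$. Let $w\in F$ be unimodular, and choose $z_L\in N_L$ for each $L\in\mathcal{L}_m$. Then there is $u\in K_{m-1}$ such that $uw$ is unimodular and $uL=z_L$ for all $L\in\mathcal{L}_m$.
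\end{prop}
\begin{proof}
Let $V$ be a simple module of level $m$. The group $K_{m-1}$ acts trivially on $V$. Let $E$ be the field $\End_F(V)$, let $Z_V\leqslant Z^1(F,V)$ be the $E$-subspace of cocycles vanishing on $K_{m-1}$, and put
$$A_V=\Hom_E\left(Z^1(F,V)/Z_V,\,V\right).$$

\noindent\textbf{Step 1.} \emph{The $F$-equivariant homomorphism
$$K_{m-1}\longrightarrow \prod_{L\in\mathcal{L}_m}N_L\times\prod_V A_V,\qquad u\mapsto\left((uL)_L,(\ev_u)_V\right)$$
is onto, where $V$ runs over the isomorphism classes of simple modules of level $m$.}

The image of $K_{m-1}$ in $F/L$ is normal and lies in $N_L$. It is non-trivial by \eqref{level}, so it equals $N_L$. Every proper submodule of $A_V$ vanishes on some non-zero vector of $Z^1(F,V)/Z_V$. Hence $K_{m-1}$ maps onto $A_V$, by the definition of $Z_V$. Since $C_F(N_L)=L$, no two factors of the product have an $F$-chief factor in common. Goursat's lemma finishes the step.

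\medskip
\noindent\textbf{Step 2.} \emph{We have $\dim_E Z^1(F,V)/Z_V\geqslant\dim_E V$.}

Put $Q=F/C_F(V)$. A cocycle $\delta\in Z_V$ defines a homomorphism $F/K_{m-1}\to V\rtimes Q$, which is not onto by \eqref{level}. Its image is therefore a complement to $V$, and this complement determines $\delta$. Complements to $V$ are core-free maximal subgroups of index $|V|$. By Fact \ref{lps}, we get $|Z_V|\leqslant|V|^{c_1}\leqslant|V|^{k-1}$.

\medskip
For $u\in K_{m-1}$ we have $\ev_{uw}=\ev_u+\ev_w$ on $Z^1(F,V)$. By Step 1, we can prescribe $\ev_{uw}$ freely on a linear complement to $Z_V$, for all $V$ at once, while keeping $uL=z_L$. By Step 2, we can make these maps surjective. Call the resulting element $u_m$.

Cocycles with values in a simple module of level at most $j$ vanish on $K_j$. Hence $u_mw$ is unimodular at all simple modules of level at most $m$. In the same way we choose $u_j\in K_{j-1}$ for $j>m$, so that $u_j\cdots u_mw$ is unimodular at all simple modules of level at most $j$. The limit $u$ of the products $u_j\cdots u_m$ has the required properties.
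\end{proof}

\section{Finite simple groups}\label{secsimple}
A finite simple group $S$ is \emph{of Lie type in characteristic $r$} if $S\cong O^{r'}(\bX^\varphi)$, where $\bX$ is an adjoint simple algebraic group over $\overline{\Ff}_r$ and $\varphi$ is a Steinberg endomorphism. For each such $S$ we fix one description of this kind. Let $\mathcal{T}$ consist of the $26$ sporadic groups and the groups $\alt(n)$ with $n=7$ or $n\geqslant 9$. The non-abelian simple groups which are not of Lie type are the members of $\mathcal{T}$ and the Tits group. Each of them has order divisible by $6$ and satisfies $|\out(S)|\leqslant 2$. For every finite simple group, $\out(S)$ is soluble.

We use the following standard facts from \cite[Chapters 1--3]{GLS}.

\begin{fact}\label{liefact}
Let $S=O^{r'}(\bX^\varphi)$ be a simple group of Lie type over the field with $r^f$ elements.
\begin{enumerate}
\item Let $\aut_1(\bX)$ be the group of abstract automorphisms $\gamma$ of $\bX$ such that $\gamma$ or $\gamma^{-1}$ is a morphism. Restriction to $S$ gives an isomorphism $C_{\aut_1(\bX)}(\varphi)/\langle\varphi\rangle\cong\aut(S)$.
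\item We have $|\out(S)|_r\leqslant 6f$. The centre of a Sylow $r$-subgroup of $S$ contains an elementary abelian group of order $r^f$.
\end{enumerate}
\end{fact}

The first lemma says that a group of Lie type is the fixed group of automorphisms of arbitrarily large prime order.

\begin{lemma}\label{fieldext}
Let $T$ be of Lie type and let $q$ be a prime not dividing $|\aut(T)|$. There are a simple group $T_q$ properly containing $T$, a group $B$ with $T_q\leqslant B\leqslant\aut(T_q)$, and an automorphism $\sigma$ of $B$ of order $q$ such that $B/T_q\cong\out(T)$ and
$$\left(C_B(\sigma),C_{T_q}(\sigma)\right)\cong(\aut(T),T).$$
\end{lemma}
\begin{proof}
Write $T=O^{r'}(\bX^\varphi)$, put $T_q=O^{r'}(\bX^{\varphi^q})$, and let $\sigma\in\aut(T_q)$ be induced by $\varphi$. By Fact \ref{liefact}(1), the group $C_{\aut_1(\bX)}(\varphi)/\langle\varphi^q\rangle$ embeds in $\aut(T_q)$. It is a central extension of $\aut(T)$ by $\langle\sigma\rangle\cong C_q$. So it equals $J\times\langle\sigma\rangle$, where $J\cong\aut(T)$ and $T\leqslant J$.

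Let $\widetilde{\bX}$ be the simply connected cover of $\bX$, and let $Z$ be the centre of $\widetilde{\bX}^{\varphi^q}$. The groups $T$ and $T_q$ are the images of $\widetilde{\bX}^{\varphi}$ and $\widetilde{\bX}^{\varphi^q}$. Hence $C_{T_q}(\sigma)/T$ embeds in the $q$-group $H^1(\langle\sigma\rangle,Z)$. On the other hand, $C_{T_q}(\sigma)\leqslant\bX^\varphi\leqslant\aut(T)$ has order prime to $q$. Therefore $C_{T_q}(\sigma)=T$. For $B=T_qJ$ we obtain $C_B(\sigma)=J$ and $J\cap T_q=T$.
\end{proof}

The next lemma will show that no comparable obstruction arises for groups in $\mathcal{T}$.

\begin{lemma}\label{central}
Let $S$ be a non-abelian finite simple group, let $q$ be a prime, and let $\sigma\in\aut(S)$ have order a power of $q$, possibly $1$.
\begin{enumerate}
\item If $S$ is of Lie type in characteristic $r\neq q$, then no composition factor of $C_S(\sigma)$ belongs to $\mathcal{T}$.
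\item Suppose that $q$ divides $|S|$, and that $S$ is either not of Lie type or of Lie type in characteristic $q$. Let $e$ be the order of $\sigma$ in $\out(S)$. Then
$$|\out(S)|_q\leqslant 6e\cdot v_q\left(|C_S(\sigma)|\right).$$
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The preimage of $\langle\sigma\rangle$ in $C_{\aut_1(\bX)}(\varphi)$ is abelian, and its quotient by $\langle\varphi\rangle$ is a cyclic $q$-group. So it has the form $\langle\psi\rangle\times\langle\tau\rangle$, where $\psi$ is a Steinberg endomorphism and $\tau$ is an algebraic automorphism of $q$-power order. The group $C_S(\sigma)$ is normal in $C_{\bX}(\tau)^\psi$.

Since $q\neq r$, the automorphism $\tau$ is semisimple. By Steinberg's theorem \cite[\S 8]{St}, its fixed group in the simply connected cover of $\bX$ is connected and reductive. Thus $\mathbf{H}=C_{\bX}(\tau)^\circ$ is reductive. The quotient $C_{\bX}(\tau)/\mathbf{H}$ is a section of the centre of that cover, so it is abelian. Finally, every composition factor of the finite reductive group $\mathbf{H}^\psi$ is cyclic, of Lie type, or the Tits group.

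(2) Choose a Sylow $q$-subgroup of $\aut(S)$ containing $\sigma$, and let $U$ be its intersection with $S$. Let $Z\neq1$ be the $\Ff_q$-space of central elements of $U$ of order dividing $q$. Since $\sigma^e\in U$, the Jordan blocks of $\sigma$ on $Z$ have size at most $e$. Hence $v_q(|C_S(\sigma)|)\geqslant(\dim Z)/e$. It remains to note that $|\out(S)|_q\leqslant 6\dim Z$, either by Fact \ref{liefact}(2) or because $|\out(S)|\leqslant2$.
\end{proof}

Let $c_T(H)$ be the number of composition factors of $H$ which are isomorphic to $T$.

\begin{lemma}\label{count}
There is a constant $c_2$ with the following property. Let $T\in\mathcal{T}$, let $G$ be monolithic with socle $N$, and let $M$ be a maximal subgroup of $G$ with $MN=G$. Then
$$c_T(N)+c_T(M\cap N)\leqslant c_2\log_2[G:M].$$
\end{lemma}
\begin{proof}
All implied constants below are absolute. We first show that
\begin{equation}\label{simplecount}
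c_T(R)=O(\log[S:R])
\end{equation}
for every proper subgroup $R$ of a non-abelian simple group $S$. We may ignore finitely many groups $S$. Since $6$ divides $|T|$, we have $c_T(R)\leqslant v_p(|R|)$ for $p=2,3$.

Let $S=\alt(n)$ and $a=\lfloor n/4\rfloor$. If $[S:R]\geqslant\binom{n}{a}\geqslant 2^a$, it is enough to note that $v_2(|R|)<n$. Otherwise, for large $n$, the group $R$ lies between the pointwise and the setwise stabilizer of a non-empty set $\Delta$ with $|\Delta|<a$ \cite[Theorem 5.2A]{DM}. Then $c_T(R)\leqslant1+|\Delta|$ and $[S:R]\geqslant2^{|\Delta|}$.

Let $S$ be of Lie type over the field with $r^f$ elements, and let $\ell$ be the rank of $\bX$. Then $S$ is a section of some $\gl_d(\Ff_y)$, where $y$ is a power of $r$ and $d\log y=O(\ell f\log r)$. For $p\in\{2,3\}\setminus\{r\}$ we have $v_p(y^i-1)\leqslant v_p(y^2-1)+v_p(i)$, so $v_p(|S|)\leqslant3d\log_2y$. By the bounds of Landazuri and Seitz \cite{LS}, each non-trivial irreducible complex representation of $S$ has degree at least $r^{\eta\ell f}$, for an absolute $\eta>0$. The same lower bound holds for $[S:R]$, which proves \eqref{simplecount}.

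Now write $N=S^b$ and $H=M\cap N$, so that $[G:M]=[N:H]$. The group $M$ permutes the factors of $N$ transitively. So either all projections of $H$ are proper, or $H$ is a product of at most $b/2$ diagonal copies of $S$. In both cases $[N:H]\geqslant2^b$. Intersecting $H$ with the series $1\leqslant S\leqslant S^2\leqslant\cdots\leqslant S^b$ gives a series with factors $R_i\leqslant S$, where $\prod_i[S:R_i]=[N:H]$. By \eqref{simplecount}, we get $c_T(H)\leqslant b+O(\log[N:H])$. Since $c_T(N)\leqslant b$, the lemma follows.
\end{proof}

\section{Negative results}\label{secneg}
Here we prove the non-existence part of Theorem \ref{main}. The rank $k$ is arbitrary.

\begin{theorem}\label{negthm}
Let $T$ be a simple group of Lie type. If $w\in F$ is uniform on all $T$-free groups, then $w$ is primitive.
\end{theorem}
\begin{proof}
By Lemmas \ref{meiri} and \ref{pairs}(1), it is enough to show that $w$ is uniform on every pair $(G,N)$ with $N$ minimal normal.

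For $n\geqslant9$ and a prime $p$, the square of $(C_p\wr\sym(n),C_p^n)$ is $T$-free. By Lemma \ref{pairs}(4), $w$ is unimodular at every permutation module $\Ff_p^n$ with $n\geqslant 9$. Every simple module is a quotient of one of these. So $w$ is unimodular, which settles the case of abelian $N$.

Let $N=S^b$ with $S$ non-abelian simple, and take $n\geqslant\max(b,9)$. We show that $w$ is uniform on the square $H$ of the pair $(\aut(S)\wr\sym(n),S^n)$. If $S\not\cong T$, then $H$ is $T$-free and there is nothing to prove.

Suppose that $S=T$. Take $q$, $T_q$, $B$ and $\sigma$ as in Lemma \ref{fieldext}, and let $H_q$ be the square of $(B\wr\sym(n),T_q^n)$. This group is $T$-free. The automorphism $\sigma$ acts on it coordinatewise, with fixed group $H$. For $g\in H$, count the fixed points of $\sigma$ on the set of homomorphisms $F\to H_q$ with $w\mapsto g$, and on $H_q$ itself. This gives
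$$\left|\{\alpha\in\Hom(F,H):\alpha(w)=g\}\right|\equiv|H_q|^{k-1}\equiv|H|^{k-1}\pmod q.$$
The prime $q$ can be arbitrarily large, so the outer terms are equal.

By Lemma \ref{pairs}(4), $w$ is uniform on $(\aut(S)\wr\sym(n),S^n)$. Pass to the subgroup $(\aut(S)\wr\sym(b))\times S^{n-b}$ and divide by $S^{n-b}$. By Items (3) and (2) of Lemma \ref{pairs}, $w$ is uniform on $(\aut(N),N)$. Applying Item (3) to the conjugation map $G\to\aut(N)$ finishes the proof.
\end{proof}

\section{Positive results}\label{secpos}
In this section we fix $T\in\mathcal{T}$. We first write down a distribution on every finite group, and then find one profinite word which induces all of them.

\subsection{Weights}
Let $i$ be the number of involutions in $T$. Define $\theta:\aut(T)\to[1/2,2]$ by
$$\theta(\gamma)=\begin{cases}1+i/|T|&\text{if }\gamma=1,\\ 1-1/|T|&\text{if $\gamma$ is an involution in $T$},\\ 1&\text{otherwise.}\end{cases}$$
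This is a class function with average $1$ on each coset of $T$. Its value at $\gamma$ depends only on $\langle\gamma\rangle$.

Let $a$ be an automorphism of a finite group $H$. Take a composition series of $H$ as a group with the operator $a$. Each factor is either abelian or of the form $S^l$, where $S$ is non-abelian simple and $a$ permutes the $l$ copies of $S$ cyclically. If $S\cong T$, give this factor the weight $\theta(\gamma)$, where $\gamma$ is the automorphism induced by $a^l$ on one of the copies. Give all other factors the weight $1$.

\begin{definition}
The product of these weights is denoted by $\omega(H,a)$. For a pair $(G,N)$ and $g\in G$, we define $\omega(N,g)$ by letting $g$ act by conjugation.
\end{definition}

By the Jordan--H\"older theorem for groups with operators, $\omega(H,a)$ depends only on the isomorphism type of $(H,a)$.

\begin{lemma}\label{weights}
The weights have the following properties.
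\begin{enumerate}
\item If $K$ is an $a$-invariant normal subgroup of $H$, then $\omega(H,a)=\omega(K,a)\,\omega(H/K,a)$.
\item We have $2^{-c_T(H)}\leqslant\omega(H,a)\leqslant2^{c_T(H)}$ and $|H|\,\omega(H,a)\in\Zz$.
\item For every pair $(G,N)$, the function $\omega(N,\cdot)$ has average $1$ on each coset of $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Items (1) and (2) are immediate. In Item (3), let $K\leqslant N$ be normal in $G$. The value $\omega(N/K,g)$ depends only on $gK$. So, by Item (1) and induction, we may assume that $N$ is minimal normal, and then that $N=T^b$. All elements of a coset induce the same permutation of the $b$ factors. For a random element of the coset, the automorphisms $\gamma$ attached to the different cycles are independent, and each is equidistributed on a coset of $T$. The result follows from the choice of $\theta$.
\end{proof}

\subsection{The construction}
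We put $k_0=\max(7,\lceil c_1+c_2\rceil+3)$. This number does not depend on $T$.

\begin{theorem}\label{posthm}
Let $k\geqslant k_0$. There is $w\in F$ such that
\begin{equation}\label{target}
n_w(\beta,g)=|N|^{k-1}\omega(N,g)
\end{equation}
for every pair $(G,N)$, every $\beta:F\to G/N$ and every $g\in\beta(w)$.
\end{theorem}
\begin{proof}
The elements satisfying \eqref{target} whenever $|G|\leqslant m$ form a union of cosets of $K_m$. By compactness, it is enough to show that this set contains a unimodular element for each $m$. For $m=1$ we take $x_1$. Suppose that $w$ is unimodular and satisfies \eqref{target} whenever $|G|<m$. We look for a suitable unimodular element $uw$ with $u\in K_{m-1}$.

Any such element satisfies \eqref{target} whenever $|G|<m$. Let $|G|=m$. By lifting in two steps and using Lemma \ref{weights}(1), we only need to treat minimal normal subgroups $N$. Three cases hold automatically.
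\begin{itemize}
\item If $N$ is abelian, we use Lemma \ref{soluble}.
\item If $\beta$ is not onto, we replace $G$ by the preimage of $\beta(F)$, which is smaller.
\item If $N$ is non-abelian and $C_G(N)\neq1$, we apply Lemma \ref{pairs}(3) to $G\to G/C_G(N)$.
\end{itemize}
So let $G$ be monolithic of order $m$ with socle $N=S^b$, and let $\beta:F\to G/N$ be onto.

We regard $G$ as a subgroup of $\aut(N)$ and use bars for images in $\out(N)$. Put
$$A=\{a\in\aut(N):\bar a\text{ centralizes }\bar G\}.$$
Acting by conjugation, $A$ is the group of all automorphisms of $G$ which are trivial on $G/N$. Thus $A$ acts on the lifts of $\beta$. It acts freely on the set $\mathcal{E}$ of surjective lifts, and two members of $\mathcal{E}$ have the same kernel exactly when they lie in the same orbit.

For $g\in\beta(w)$, let $Y_g$ be the set of non-surjective lifts $\alpha$ with $\alpha(w)=g$. Neither $\beta(w)$ nor $Y_g$ changes when $w$ is replaced by $uw$. So we need exactly
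$$t(g)=|N|^{k-1}\omega(N,g)-|Y_g|$$
surjective lifts to send $uw$ to $g$. The function $t$ is integer-valued and $A$-invariant. By Lemma \ref{weights}(3),
\begin{equation}\label{mass}
\sum_{g\in\beta(w)}t(g)=|\mathcal{E}|.
\end{equation}

\begin{claim}\label{positive}
We have $t(g)\geqslant0$.
\end{claim}
\begin{proof}[Proof of Claim \ref{positive}]
The image of a member of $Y_g$ lies in a maximal subgroup $M$ with $g\in M$ and $MN=G$. Such a subgroup is core-free. By the inductive hypothesis for $(M,M\cap N)$, the number of members of $Y_g$ with image in $M$ is $|M\cap N|^{k-1}\omega(M\cap N,g)$. Lemmas \ref{weights}(2) and \ref{count} and Fact \ref{lps} give
$$\frac{|Y_g|}{|N|^{k-1}\omega(N,g)}\leqslant\sum_M[G:M]^{c_2+1-k}\leqslant\sum_{n\geqslant2}n^{c_1+c_2+1-k}\leqslant\sum_{n\geqslant 2}n^{-2}<1.$$
This proves the claim.
\end{proof}

We next show that $|C_A(g)|$ divides $t(g)$. Fix $g$, a prime $q$, and a Sylow $q$-subgroup $D$ of $C_A(g)$. For $d\in D$, put
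$$y_0(d)=\begin{cases}|C_N(d)|^{k-1}&\text{if }C_G(d)N=G,\\0&\text{otherwise,}\end{cases}\qquad y(d)=y_0(d)\,\omega(C_N(d),g).$$
If $d\neq1$, then $C_G(d)$ is a proper subgroup of $G$ containing $g$. By the inductive hypothesis for $(C_G(d),C_N(d))$, the element $d$ has exactly $y(d)$ fixed points on $Y_g$. The orbit-counting lemma shows that $|D|$ divides $|Y_g|+\sum_{d\neq1}y(d)$. Since $t(g)=y(1)-|Y_g|$, we obtain
\begin{equation}\label{burnside}
t(g)\equiv\sum_{d\in D}y(d)\pmod{|D|}.
\end{equation}

\begin{claim}\label{permchar}
The function $y_0$ is a permutation character of $D$.
\end{claim}
\begin{proof}[Proof of Claim \ref{permchar}]
Let $h\in\out(N)$ centralize $\bar D$, and regard $h$ as a coset of $N$. Then $D$ acts on $h$ by conjugation. An element $d$ has $|C_N(d)|$ fixed points on $h$ if $h$ preserves the $N$-conjugacy class $d^N$, and none otherwise. In particular, $C_G(d)N=G$ if and only if $\bar G$ preserves $d^N$. Note that $\bar g$ always preserves $d^N$. So it suffices to find $h_2,\ldots,h_k\in\out(N)$, centralizing $\bar D$, such that $\langle\bar g,h_2,\ldots,h_k\rangle$ and $\bar G$ preserve the same classes $d^N$ with $d\in D$. Then $y_0$ is the character of the $D$-set $h_2\times\cdots\times h_k$.

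Write $N=N_1\times\cdots\times N_n$, where each $N_j$ is the product of one $D$-orbit of simple factors. The group $G$ permutes the $N_j$ transitively. We identify each $N_j$ with $N_1$ by means of an element of $G$. Let $\Gamma\leqslant\out(N_1)$ be the group induced by the normalizer of $N_1$ in $G$. Then
$$\bar G\leqslant W:=\Gamma\wr\sym(n)\leqslant\out(N).$$
For $d\in D$ we have $\bar d=(d_1,\ldots,d_1)$, where $d_1\in\out(N_1)$ centralizes $\Gamma$. Hence $W$ centralizes $\bar D$.

The group $\Gamma$ is soluble. Indeed, its action on the simple factors of $N_1$ commutes with the transitive action of the $q$-group $D$, so it induces a $q$-group of permutations. The kernel of this action lies in a power of $\out(S)$.

The group $W$ acts on $\Omega=\Gamma\times\{1,\ldots,n\}$, with $\Gamma$ acting on itself by left multiplication. The subgroup $\bar G$ is transitive on $\Omega$. A class $d^N$ is an $n$-tuple of $N_1$-classes in the coset $d_1$. A subgroup of $W$ which is transitive on $\Omega$ preserves this tuple if and only if its entries are all equal and are fixed by $\Gamma$. Therefore it is enough to find a homomorphism $\alpha:F\to W$ which is transitive on $\Omega$ and satisfies $\alpha(x_1)=\bar g$.

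Let $s\in\sym(n)$ be the image of $\bar g$. Suppose that $z\in F$ is unimodular and that $\pi:F\to\sym(n)$ is transitive with $\pi(z)=s$. We count the lifts $\alpha:F\to W$ of $\pi$ with $\alpha(z)=\bar g$. Let $\mathcal{O}$ be the family of sets
$$O=\bigcup_{j=1}^n\gamma_j\Gamma'\times\{j\},\qquad\text{where }\Gamma'\leqslant\Gamma,\ \gamma_j\in\Gamma,\ \gamma_1=1.$$
The orbit $O(\alpha)$ of the point $(1,1)$ under $\alpha(F)$ belongs to $\mathcal{O}$. Since $W$ commutes with right multiplication by $\Gamma$, we have $O(\alpha)\subseteq O$ if and only if $\alpha(F)$ lies in the stabilizer $W_O$ of $O$. The group $W_O$ maps onto $\sym(n)$ with a soluble kernel of order $|\Gamma'|^n$. By Lemma \ref{soluble}, the number of our lifts with $O(\alpha)\subseteq O$ is $|\Gamma'|^{n(k-1)}$ if $\bar g\in W_O$, and $0$ otherwise.

By M\"obius inversion on $\mathcal{O}$, the number of our lifts with $O(\alpha)=\Omega$ does not depend on $(z,\pi)$. It is positive when $z=w$ and $\pi$ is induced by $\beta$, because $\beta$ itself is such a lift. Hence it is positive when $z=x_1$, $\pi(x_1)=s$ and $\pi(x_2)$ is an $n$-cycle.
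\end{proof}

\begin{claim}\label{divisible}
The order of $D$ divides $\sum_{d\in D}y(d)$.
\end{claim}
\begin{proof}[Proof of Claim \ref{divisible}]
The group $\bar D$ commutes with $\bar G$, which is transitive on the $b$ simple factors. So an element of $\bar D$ which fixes one factor fixes all of them. Such elements form a subgroup of index at most $b$, and restriction to any one factor embeds this subgroup in $\out(S)$. In particular, all cycles of an element $d\in D$ on the factors have the same length $l$. The group $C_N(d)$ is a direct product of $b/l$ groups $C_S(\sigma)$, one for each cycle, where $\sigma$ is induced by $d^l$. We distinguish three cases.

\medskip
\noindent\textbf{Case 1.} \emph{$S$ is of Lie type in characteristic different from $q$.}

By Lemma \ref{central}(1), all the groups $C_N(d)$ are $T$-free. So $y=y_0$, and we use Claim \ref{permchar}.

\medskip
\noindent\textbf{Case 2.} \emph{$S$ is not of Lie type, and $q$ does not divide $|S|$.}

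Here $q$ does not divide $|\aut(S)|$, so $D$ acts freely on the factors. The group $C_N(d)$ is a product of diagonal copies of $S$, one for each cycle of $d$. If $S\not\cong T$, then again $y=y_0$.

Let $S=T$. Let $\mathcal{C}$ be the set of cycles of $g$ on the factors of $N$, and let $\theta_c$ be the weight of $c\in\mathcal{C}$. The group $D$ permutes $\mathcal{C}$ and preserves these weights. The cycles of $g$ on the factors of $C_N(d)$ correspond to the $\langle d\rangle$-orbits on $\mathcal{C}$. Suppose that such a cycle has length $j$ and that $g^j$ induces $\gamma$ on one of its factors. Then each $c$ in the corresponding orbit has length $jq^a$ for some $a\geqslant0$. Projecting the diagonal copy of $T$ to a factor of $N$, we see that $\theta_c=\theta(\gamma^{q^a})=\theta(\gamma)$. Therefore
$$\omega(C_N(d),g)=\prod_{c\in\mathcal{C}/\langle d\rangle}\theta_c.$$
The denominators of the $\theta_c$ are prime to $q$. Choose positive integers $m_c\equiv\theta_c\pmod{|D|}$, constant on $D$-orbits. Modulo $|D|$, the displayed product is the number of fixed points of $d$ on $\prod_{c\in\mathcal{C}}\{1,\ldots,m_c\}$. By Claim \ref{permchar}, $y$ is congruent modulo $|D|$ to a permutation character, and we are done.

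\medskip
\noindent\textbf{Case 3.} \emph{$S$ and $q$ satisfy the assumptions of Lemma \ref{central}(2).}

Fix $d\in D$ and put $v=v_q(|C_N(d)|)$. Let $e$ be the order of $\bar d^{\,l}$, so that $\bar d$ has order $le$. Each automorphism $\sigma$ above has order $e$ in $\out(S)$. By Lemma \ref{central}(2), we have $v\geqslant1$ and
$$[\bar D:\langle\bar d\rangle]\leqslant\frac{b}{l}\cdot\frac{|\out(S)|_q}{e}\leqslant6v\leqslant q^{3v}.$$
Let $D_1$ be the normalizer of $\langle d\rangle$ in $D$. The map $x\mapsto[x,d]$ sends $D_1\cap N$ into $\langle d\rangle\cap N$. Its non-empty fibres are cosets of $C_{D\cap N}(d)$, a group of order at most $q^v$. Hence
$$[D_1:\langle d\rangle]=[D_1\cap N:\langle d\rangle\cap N]\cdot[\bar D_1:\langle\bar d\rangle]\leqslant q^{4v}.$$
Consider the set of elements of $D$ which generate a $D$-conjugate of $\langle d\rangle$. Its size is $[D:D_1]$ times the number of generators of $\langle d\rangle$. So the size has valuation at least $v_q(|D|)-4v-1$. The function $y$ is constant on this set, and Lemma \ref{weights}(2) gives
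$$v_q(y(d))\geqslant(k-2)v\geqslant4v+1.$$
Thus $|D|$ divides the sum of $y$ over this set. These sets partition $D$.
\end{proof}

By \eqref{burnside} and Claim \ref{divisible}, applied to all primes $q$, the order of $C_A(g)$ divides $t(g)$. Choose one element $g$ in each $A$-orbit on $\beta(w)$. By Claim \ref{positive} and \eqref{mass}, we can distribute the free $A$-orbits of $\mathcal{E}$ so that $t(g)/|C_A(g)|$ of them are assigned to $g$. Mapping each of these onto the orbit of $g$, we get an $A$-equivariant map
$$f:\mathcal{E}\longrightarrow\beta(w)\quad\text{with}\quad|f^{-1}(g)|=t(g)\text{ for all }g\in\beta(w).$$

For $\alpha\in\mathcal{E}$, the kernel $L$ of $\alpha$ belongs to $\mathcal{L}_m$. Let $z_L\in N_L$ correspond to $f(\alpha)\alpha(w)^{-1}\in N$ under the isomorphism $F/L\to G$ induced by $\alpha$. Since $f$ is equivariant, $z_L$ does not depend on the choice of $\alpha\in\mathcal{E}$ with kernel $L$.

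We do this for one representative $(G,\beta)$ of each isomorphism class. Every $L\in\mathcal{L}_m$ arises from exactly one class, namely that of $F/L$ with the natural map. So $z_L$ is defined exactly once for each $L$. Proposition \ref{change} now gives $u\in K_{m-1}$ such that $uw$ is unimodular and $\alpha(uw)=f(\alpha)$ for all the surjective lifts $\alpha$ considered. Hence
$$n_{uw}(\beta,g)=|Y_g|+t(g)=|N|^{k-1}\omega(N,g),$$
which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $T$ is of Lie type, we apply Theorem \ref{negthm}. Otherwise $T\in\mathcal{T}$, and we take $w$ from Theorem \ref{posthm}. For $N=G$, formula \eqref{target} says that $g\in G$ has $|G|^{k-1}\omega(G,g)$ preimages under the word map of $w$. If $G$ is $T$-free, then $\omega(G,g)=1$, so $w$ is uniform on $G$. Since $\omega(T,1)=\theta(1)>1$, the element $w$ is not uniform on $T$. In particular, it is not primitive.
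\end{proof}

\section{Miscellaneous results}\label{secmisc}
In the first two subsections, $T$ is a sporadic group, $k\geqslant k_0$, and $w$ is given by Theorem \ref{posthm}.

\subsection{Ordinary words}
By \cite{PP}, an ordinary word which is uniform on all symmetric groups is uniform on $T$. No finite collection of symmetric groups suffices for this conclusion, even in a fixed rank.

\begin{cor}
For every $n$, there is an ordinary word in $k$ letters which is uniform on $\sym(1),\ldots,\sym(n)$ and is not uniform on $T$.
\end{cor}
\begin{proof}
Take any ordinary word in the open set $wK_m$, where $m=\max(n!,|T|)$.
\end{proof}

\subsection{Subgroup growth}
Free profinite groups are not determined by the numbers of their open subgroups.

\begin{cor}
There is a profinite group with $k$ generators and one relation which is not free and which, for every $n$, has as many open subgroups of index $n$ as $\widehat{F}_{k-1}$.
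\end{cor}
\begin{proof}
Let $P$ be the quotient of $F$ by the closed normal subgroup generated by $w$. For every $T$-free group $G$ we have $|\Hom(P,G)|=|G|^{k-1}$. By M.~Hall's recursion \cite{HaM}, the numbers $|\Hom(P,\sym(j))|$ for $j\leqslant n$ determine the number of open subgroups of index $n$. So $P$ and $\widehat{F}_{k-1}$ have the same subgroup counts. If $P$ were free, then taking $G=C_2$ would show that its rank is $k-1$. But $|\Hom(P,T)|=\theta(1)|T|^{k-1}>|T|^{k-1}$.
\end{proof}

\subsection{Remaining cases}\label{secopen}
Our arguments leave three questions open.
\begin{enumerate}
\item Corollary \ref{symcor} is false in rank one, because $x_1^\lambda$ is not uniform on $\sym(p)$ when the prime $p$ divides $\lambda\in\widehat{\Zz}$. We do not know whether it holds in every rank $k\geqslant2$.

\item The Tits group has index two in ${}^2F_4(2)$, and it is the larger group which is the fixed group of a field automorphism. So Lemma \ref{fieldext} does not apply to the Tits group, and Lemma \ref{central}(1) fails if we add it to $\mathcal{T}$. We do not know on which side of Theorem \ref{main} it lies.

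\item We have not treated the case where $T$ is cyclic of prime order.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{Ab} M. Ab\'ert, \emph{On the probability of satisfying a word in a group}, J. Group Theory \textbf{9} (2006), 685--694.

\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation groups}, Graduate Texts in Mathematics 163, Springer, 1996.

\bibitem{GJ} A. Garrido and A. Jaikin-Zapirain, \emph{Free factors and profinite completions}, Int. Math. Res. Not. IMRN (2023).

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Mathematical Surveys and Monographs 40.3, American Mathematical Society, 1998.

\bibitem{HaM} M. Hall, \emph{Subgroups of finite index in free groups}, Canad. J. Math. \textbf{1} (1949), 187--190.

\bibitem{HaP} P. Hall, \emph{The Eulerian functions of a group}, Quart. J. Math. \textbf{7} (1936), 134--151.

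\bibitem{HMP} L. Hanany, C. Meiri and D. Puder, \emph{Some orbits of free words that are determined by measures on finite groups}, J. Algebra \textbf{555} (2020), 305--324.

\bibitem{JSZ} A. Jaikin-Zapirain, H. Souza and P. Zalesskii, \emph{Profinite detection of free products and free factors}, arXiv:2603.16674.

\bibitem{KN} M. Kassabov and N. Nikolov, \emph{Words with few values in finite simple groups}, Q. J. Math. \textbf{64} (2013), 1161--1166.

\bibitem{LS} V. Landazuri and G. M. Seitz, \emph{On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra \textbf{32} (1974), 418--443.

\bibitem{LPS} M. W. Liebeck, L. Pyber and A. Shalev, \emph{On a conjecture of G. E. Wall}, J. Algebra \textbf{317} (2007), 184--197.

\bibitem{Lu1} A. Lubotzky, \emph{The expected number of random elements to generate a finite group}, J. Algebra \textbf{257} (2002), 452--459.

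\bibitem{Lu2} A. Lubotzky, \emph{Images of word maps in finite simple groups}, Glasg. Math. J. \textbf{56} (2014), 465--469.

\bibitem{Pu} D. Puder, \emph{Primitive words, free factors and measure preservation}, Israel J. Math. \textbf{201} (2014), 25--73.

\bibitem{PP} D. Puder and O. Parzanchevski, \emph{Measure preserving words are primitive}, J. Amer. Math. Soc. \textbf{28} (2015), 63--97.

\bibitem{St} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. \textbf{80} (1968).

\bibitem{Wi} H. Wilton, \emph{Essential surfaces in graph pairs}, J. Amer. Math. Soc. \textbf{31} (2018), 893--919.
\end{thebibliography}

\end{document}
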